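\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{A classical field without a cutoff for a trapped Bose-Einstein condensate;
response of the quadrupole modes at nonzero temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Classical field simulations of a driven Bose gas, such as those of Karpiuk {\it et al.} [arXiv:0910.1717], rely on a cutoff. We show that no cutoff gives the thermal cloud its correct response: in a harmonic trap an energy cutoff leaves at most one quarter of the quadrupole oscillator strength required by the $f$-sum rule. We then construct, in an arbitrary trap, a Hamiltonian classical field with no cutoff, no reservoir and no fitted parameter. The atom number and the temperature are its inputs. We prove that its flow exists for all times and preserves the Gibbs measure. To the order of the quantum theory that accounts for the JILA experiment, the field has the quantum equilibrium density. Its self-energy and its drive of the condensate by the cloud have the quantum resonances, with weights multiplied by $x/[2\sinh(x/2)]$, $x=\hbar\omega/k_BT$, and the nonresonant remainder obeys an explicit bound. At the temperatures of the earlier simulations the Landau and Beliaev rates of the quadrupole modes are reproduced to within $0.15\%$. All results are analytical.
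\end{abstract}

\maketitle

\section{Introduction}

Modulating the trap of a partially condensed Bose gas sets both the condensate and the thermal cloud in motion. The JILA experiment \cite{Jin} showed how much the second motion matters. With rising temperature the $m=2$ quadrupole mode of the condensate moved down in frequency, whereas the $m=0$ mode turned sharply upward near $0.65\,T_c$. The accepted explanation is that the modulation drives the cloud almost resonantly and the cloud then drives the condensate \cite{Stoof}. Quantitative agreement was reached with the Zaremba-Nikuni-Griffin equations \cite{JZ} and with the second-order quantum field theory \cite{MorganPRL,Morgan,Giorgini}. In the latter the outcome is decided by two functions of frequency, the self-energy of the mode and the force exerted on it by the driven cloud.

Classical fields \cite{review,Advances} describe the whole gas by one nonlinear wave, but they have had trouble with this experiment. Bezett and Blakie \cite{Bezett} found no upward shift and traced the failure to the frozen atoms above their cutoff. Karpiuk, Brewczyk, Gajda and Rz\c a\.zewski \cite{Karpiuk} built a field with a prescribed atom number $N$ and temperature $T$ by tuning the grid step against the Hartree-Fock model. They obtained the shift at a temperature about $20\%$ too high, and noted that their cloud seemed to act too weakly on the condensate.

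It is now known that the best cutoff depends on the observable \cite{EW,PD}. Cutoffs also add boundary terms to the Ehrenfest relations \cite{Bradley}. The truncated Wigner method starts from the correct fluctuations but drifts to a classical equilibrium \cite{Sinatra}. The most successful remedy so far is the regularized stochastic equation of Deuar and Pietraszewicz \cite{DP}, which passes the $m=0$ test numerically. It holds the high modes at Bose occupations through a reservoir, whose coupling has to be chosen empirically or estimated for a single-component gas in three dimensions. Recent rigorous work treats equilibrium random fields on a torus \cite{DNR} and dynamical correlations in the classical-field limit \cite{NZZ}. We know of no closed classical field that has been shown to give both the density and the response of a cloud whose atoms mostly occupy modes with energies of order $k_BT$.

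The purpose of this paper is to construct one. We first show that tuning a cutoff cannot achieve this. We then replace the projector by a smooth weight, subtract a known background from the density, and compare the resulting field with the second-order quantum theory term by term.

Several ingredients are borrowed. The shift of time by $i\hbar/2k_BT$ is Schofield's \cite{Schofield}, and related factors are applied to classical spectra in the theory of vibrational relaxation \cite{Skinner}. Interpolation between operator orderings goes back to Cahill and Glauber \cite{Cahill}. Static counterterms for classical dynamics are used in hot field theory \cite{Aarts}. Here the thermal factor is built into the equation of motion of a number-conserving field with a stationary Gibbs state.

Section \ref{method} gives the limitation of cutoffs, the new field, its equilibrium states and its relation to the Bogoliubov theory. Section \ref{driven} derives the response of the interacting gas. Section \ref{modes} applies the result to the $m=0$ and $m=2$ modes, and Sec.~\ref{concl} states what remains open. We set $\hbar=k_B=1$ and $\beta=1/T$.

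\section{Classical field for a trapped Bose gas}
\label{method}

\subsection{Thermal cloud with a cutoff}
\label{cutoff}

Let a perturbation $-f(t)X$ act on a system in equilibrium. The linear response of an observable $Y$ at frequency $z$, ${\rm Im}\,z>0$, is
\begin{equation}
\Pi_{YX}(z)=\int\frac{\nu\,d\sigma_{YX}(\nu)}{\nu-z}\,.
\label{kubo}
\end{equation}
If the connected correlation function is $\langle Y(t)X\rangle=\int e^{-i\nu t}dC_{YX}(\nu)$, the fluctuation-dissipation theorem gives
\begin{equation}
d\sigma^{q}=\frac{1-e^{-\beta\nu}}{\nu}\,dC^{q},\qquad d\sigma^{cl}=\beta\,dC^{cl}
\label{fdt}
\end{equation}
for a quantum and for a classical Hamiltonian system. In both cases $\sigma$ is a positive matrix of measures.

Take $X=Y=A=\int U n$, where $n({\bf r})$ is the density. In the Bose gas, whatever the interaction, the oscillator strength obeys the $f$-sum rule
\begin{equation}
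{\cal F}\equiv\int\nu^2d\sigma_{AA}=\frac1m\int d{\bf r}\;n\,|\nabla U|^2 .
\label{fsum}
\end{equation}

Consider now a classical cloud at the Hartree-Fock level. Its modes have energies $e_k$ above the chemical potential and occupations $c_k=w_kT/e_k$. A projector corresponds to $w_k=1$ or $0$. We also allow soft cutoffs, in which all forces on mode $k$ are multiplied by $w_k\in[0,1]$. The Gaussian correlation function of $A$ is $\sum_{kl}c_kc_l|U_{kl}|^2e^{i(e_k-e_l)t}$. In the semiclassical limit this gives
\begin{equation}
{\cal F}^{cl}=\int\frac{d{\bf r}\,d{\bf p}}{(2\pi)^3}\;\beta c^2\Big(\frac{{\bf p}\cdot\nabla U}{m}\Big)^2 .
\label{Fcl}
\end{equation}
For the density of this same cloud, Eq.~(\ref{fsum}) demands the integrand $c\,|\nabla U|^2/m$.

Suppose that $w$ has cubic symmetry in ${\bf p}$, as it does for an energy cutoff or a grid with equal steps. Then $({\bf p}\cdot\nabla U)^2$ averages to $p^2|\nabla U|^2/3$, and the ratio of the two integrands is $\frac23\,w\,(p^2/2m)/e$. The effective potential is nowhere below the chemical potential, so $e\ge p^2/2m$. Hence, for every trap, probe and such cutoff,
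\begin{equation}
{\cal F}^{cl}\le\tfrac23\,{\cal F}.
\label{twothirds}
\end{equation}

The loss is greater for quadrupole modes. Take a saturated ideal cloud in a harmonic trap, with $w=w(e)$ and $U=m\omega_\perp^2(x^2\pm y^2)/2$. On an energy shell the six quadratic terms of the energy are $e\,u_i^2$, with $u$ uniform on the unit sphere in six dimensions. Since $\langle u_i^2\rangle=1/6$ and $\langle u_i^2u_k^2\rangle=1/48$ for $i\ne k$, the shell averages of $({\bf p}\cdot\nabla U/m)^2$ and $|\nabla U|^2/m$ are $\omega_\perp^2e^2/6$ and $2\omega_\perp^2e/3$. The ratio of the integrands is $w/4$, and so
\begin{equation}
{\cal F}^{cl}\le\tfrac14\,{\cal F}\qquad(m=0,2),
\label{quarter}
\end{equation}
with equality for a sharp cutoff {\it wherever it is placed}. A negative chemical potential only lowers the ratio.

Compared with the Bose cloud at the same $T$, a sharp cutoff at $e=x_cT$ has the relative strength $(x_c^3/12)/(\pi^4/15)$. For the cutoff occupation $1/x_c=0.46$ adopted in \cite{Karpiuk} this is $0.13$. To reach unity one needs $x_c=4.27$, and the cloud then holds $3.8$ times too many atoms. These two numbers refer to an energy cutoff rather than to the grid of \cite{Karpiuk}.

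The cause is visible in a single mode. The static susceptibility of its occupation is $\beta c^2$ for a classical wave and $\beta n(n+1)$ for bosons. A wave with $c=n$ lacks the shot noise. We therefore choose $c^2=n(n+1)$ and correct the mean density by a subtraction.

\subsection{Formalism}
\label{formalism}

The trap may be any locally bounded potential that grows at least like a power of $r$. We regularize the contact interaction by a continuous, even pair potential $g({\bf r}-{\bf r}')$ with nonnegative Fourier transform, and write $D[\rho]=\iint\rho({\bf r})g({\bf r}-{\bf r}')\rho({\bf r}')$. The range of $g$ is arbitrary and does not restrict the modes of the field. The probe $U$ is bounded; a quadrupole potential can be flattened far outside the cloud.

Let $\phi$ be the normalized Gross-Pitaevskii ground state for $N_0$ atoms. Let $h$ be its mean-field Hamiltonian minus the eigenvalue, so that $h\phi=0$. Remove the global phase of the field and write
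\begin{equation}
\Psi=\alpha\phi+\Lambda,\qquad\langle\phi,\Lambda\rangle=0,\qquad\alpha=\sqrt{N_0-\delta},
\label{split}
\end{equation}
where $\delta=\|\Lambda\|^2-(N-N_0)$. Up to a constant the energy is
\begin{align}
&\langle\Lambda,h\Lambda\rangle+\tfrac12D[\,|\Psi|^2-N_0\phi^2],\label{energy}\\
&|\Psi|^2-N_0\phi^2=2\alpha\phi\,{\rm Re}\Lambda+|\Lambda|^2-\delta\phi^2 .\nonumber
\end{align}
Its Bogoliubov part $\langle\Lambda,h\Lambda\rangle+2N_0D[\phi\,{\rm Re}\Lambda]$ becomes $\sum_jE_j|b_j|^2$ under $\Lambda=\sum_j(u_jb_j+v_j^*b_j^*)$. We use the standard facts \cite{GS,NNS} that this map is bounded with bounded inverse, that $\sum_j\|v_j\|^2<\infty$, and that $E_j$ is not smaller than the $j$th positive eigenvalue of $h$. Thus $E_j\ge E_1>0$ and $\sum_je^{-sE_j}<\infty$ for all $s>0$. We put $x_j=\beta E_j$ and $n_j=1/(e^{x_j}-1)$. As in the quantum theory, $N_0$ is chosen so that $N-N_0$ is the mean number of noncondensed atoms in the thermal Bogoliubov state.

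{\it The quantum reference.} In the $N$-body problem $\Lambda$ is an operator and $\alpha$ becomes $(N-\int\hat\Lambda^\dagger\hat\Lambda)^{1/2}$ \cite{CD,LNSS}. The second-order theory is the expansion in $\varepsilon=N_0^{-1/2}$ at fixed $N_0g$, $T$ and $N-N_0$ \cite{Morgan,BPS}. The terms of highest degree at each order are those of the Taylor expansion of (\ref{energy}). Reordering of operators adds terms of lower degree and the same parity.

We Wick order all terms with respect to the thermal Bogoliubov state. We also displace $\hat\Lambda$ by a function $\bar\Lambda=O(\varepsilon)$ so that no linear term remains in the Hamiltonian. Up to constants the result is
\begin{align}
\hat H&=\sum_jE_j\hat b_j^\dagger\hat b_j+\varepsilon V_3+\varepsilon^2(V_2+V_4)+O(\varepsilon^3),\nonumber\\
\hat A&=\varepsilon^{-1}A_1+A_2+\varepsilon(A_1'+A_3)+O(\varepsilon^2).
\label{expansion}
\end{align}
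Each term is a Wick polynomial whose degree is given by its subscript. Let $\xi^a$ denote the real quadratures of the $b_j$, and let $B_a=\partial V_3/\partial\xi^a$. The quadratic observable $B_a$ describes the force of the cloud on mode $a$, and $A_2$ couples the probe directly to the cloud.

{\it The classical field.} Define
\begin{equation}
W(x)=\frac{x}{2\sinh(x/2)},\qquad W_j=W(x_j).
\end{equation}
The amplitudes $b_j$ are now complex numbers, with $\{b_j,b_k^*\}=-iW_j\delta_{jk}$ and $H=\sum_jE_j|b_j|^2/W_j+V$. Their equation of motion is
\begin{equation}
i\dot b_j=E_jb_j+W_j\frac{\partial V}{\partial b_j^*}\,,\qquad j=1,2,\dots
\label{eom}
\end{equation}
All modes are kept. For $V=0$ the Gibbs measure $\mu_0$ is Gaussian, with variances
\begin{equation}
c_j=\frac{W_j}{x_j}=\frac1{2\sinh(x_j/2)}=\sqrt{n_j(n_j+1)}\,.
\label{cj}
\end{equation}
The excess $s_j=c_j-n_j=1/(e^{x_j/2}+1)$ is the half quantum of the Wigner method at low energy, and it decays exponentially at high energy. We remove it from the density:
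\begin{align}
n({\bf r})&=|\Psi({\bf r})|^2-d({\bf r}),\label{density}\\
d&=\sum_j\big[s_j(|u_j|^2+|v_j|^2)-|v_j|^2\big].\nonumber
\end{align}
Here $\Psi$ is given by (\ref{split}) with $\Lambda=\bar\Lambda+\sum_j(u_jb_j+v_j^*b_j^*)$ and
\begin{equation}
\delta=\|\Lambda\|^2-\int d({\bf r})\,d{\bf r}-(N-N_0).
\end{equation}
For $\delta>N_0-1$, where the condensate mode is empty, we continue $\alpha(\delta)$ as any smooth bounded function with bounded derivatives.

The interaction and the probe are
\begin{align}
V={}&\tfrac12D[n-N_0\phi^2]-2N_0D[\phi\,{\rm Re}\Lambda]\nonumber\\
&+\varepsilon L_1+\varepsilon^2L_2+T(\delta-N_0+1)_+^3 ,\label{V}\\
A={}&\int Un+\varepsilon L_1' .\nonumber
\end{align}
The last term of $V$ is a wall. Neither the wall nor the continuation of $\alpha$ contributes at any order in $\varepsilon$. The counterterms $L_1$ and $L_1'$ are linear in $\xi$, and $L_2$ is quadratic. To fix them, let $\sigma$ from now on denote the quantum measure (\ref{fdt}) of the Bogoliubov theory, and put
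\begin{equation}
\Delta_{YX}=\int[1-W(\beta\nu)]\,d\sigma_{YX}(\nu).
\label{Delta}
\end{equation}
We require $V$ and $A$ to have the expansions (\ref{expansion}), now Wick ordered with respect to $\mu_0$, with the replacements
\begin{equation}
V_2\to V_2-\tfrac12\Delta_{B_aB_b}\xi^a\xi^b,\quad
A_1'\to A_1'-\Delta_{B_aA_2}\xi^a .
\label{match}
\end{equation}
The cubic and quartic terms already agree, so this determines the counterterms uniquely. The driven Hamiltonian is $H-fA-\frac12f^2\Delta_{A_2A_2}$, and the measured signal is $A+f\Delta_{A_2A_2}$. Only static equilibrium sums enter the construction.

The counterterms are bounded forms in the norm $\|b\|^2=\sum_j|b_j|^2$. To see this, write $g$ as a Fourier integral, whose measure is finite. The terms of (\ref{expansion}) become averages of products of factors. Each factor is either linear in $\Lambda$ with a square-integrable coefficient, or equal to $\langle\Lambda,O\Lambda\rangle$ with bounded $O$. In both theories the normal covariance of $\Lambda$ is trace class and the anomalous one is Hilbert-Schmidt, so all contractions are bounded. For the same reason a linear combination $X=\sum_a k^aB_a$ has $\Delta_{XX}\le\beta\langle X^2\rangle\le C\sum_a(k^a)^2$, and $\Delta_{A_2A_2}$ is finite.

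With $W_j=1$ and without $d$, $\bar\Lambda$ and the counterterms, Eq.~(\ref{eom}) is the Gross-Pitaevskii equation in the variables (\ref{split}). The highly occupied modes, which have $W_j\approx1$, therefore keep their full nonlinear coupling.

\subsection{Obtaining equilibrium states}
\label{eqstates}

The equilibrium state at the prescribed $N$ and $T$ is
\begin{equation}
d\mu=Z^{-1}e^{-\beta V}d\mu_0 .
\label{gibbs}
\end{equation}
There is no grid step to search for and no need to infer the temperature afterward. By (\ref{density}), $\int n=N$ holds in each realization as long as $\delta\le N_0-1$. We now prove that {\it Eq.~(\ref{eom}) has a unique global solution for almost every initial field, that $\mu$ is invariant, and that the solutions with $M$ coupled modes converge to it as $M\to\infty$}.

Since $g$ is bounded, the first line of (\ref{V}) and its gradient grow at most like $\|b\|^4$. The wall grows like $\|b\|^6$. Hence $\nabla V$ is Lipschitz on bounded sets, and for suitable positive constants
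\begin{equation}
V+C\ge c\,(1+\|b\|^6),\qquad\|\nabla V\|\le C(1+\|b\|^5).
\label{growth}
\end{equation}
In particular $e^{-\beta V}$ is bounded and positive, so (\ref{gibbs}) is a probability measure. Since $\sum_jE_j^2c_j<\infty$, almost every initial field has $\|Eb(0)\|<\infty$.

Let $P_M$ project on the first $M$ modes and replace $V(b)$ by $V(P_Mb)$. The free energy of oscillation $\sum_jE_j|b_j|^2/W_j$ is infinite, so we subtract the free motion, as Burq and Tzvetkov do for wave equations \cite{BT}. Put $b_j^0=e^{-iE_jt}b_j(0)$, $y=b-b^0$, and
\begin{equation}
{\cal E}=\sum_{j\le M}\frac{E_j}{W_j}|y_j|^2+V(P_Mb)+C .
\end{equation}
For $j\le M$ we have $i\dot y_j=E_jy_j+W_j\,\partial V/\partial b_j^*$. The terms containing $y$ cancel in the derivative of ${\cal E}$, leaving
\begin{equation}
|\dot{\cal E}|=\Big|2\,{\rm Re}\sum_{j\le M}\frac{\partial V}{\partial b_j}\,\dot b_j^0\Big|\le C'\|Eb(0)\|\,{\cal E}
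\end{equation}
by (\ref{growth}). The modes $j>M$ rotate freely. Thus $\|b(t)\|$ is bounded on each finite time interval, uniformly in $M$.

For $M=\infty$ the integral form of (\ref{eom}) has a unique local solution, because $W_j\le1$ and $\nabla V$ is locally Lipschitz. By Gronwall's inequality, its distance from the truncated solution is at most a constant times
\begin{equation}
\int_0^{t}\big(\|(1-P_M)b\|+\|(1-P_M)\nabla V(b)\|\big)\,dt' ,
\end{equation}
which tends to zero. The solution therefore inherits the uniform bound and exists for all times.

Invariance follows by the finite-dimensional argument familiar from Ref.~\cite{Bourgain}. The truncated flow preserves $e^{-\beta V(P_Mb)}d\mu_0$, by Liouville's theorem and energy conservation for $j\le M$ and by phase symmetry for $j>M$. These weights are uniformly bounded and converge pointwise. Dominated convergence, applied to any bounded continuous observable, shows that the full flow preserves $\mu$. This completes the proof.

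The state (\ref{gibbs}) has the correct density. Wick polynomials have zero Gaussian mean, so in both theories the stationary equation for $\langle\xi\rangle$ gives $\langle\xi\rangle=O(\varepsilon^2)$. The mean of $\int Un$ is then, up to $O(\varepsilon)$, the constant term of its Wick-ordered expansion. The choice of $d$ makes this constant the same in both theories. It contains the Bose-distributed cloud, the quantum depletion and their effect on the shape of the condensate.

\subsection{Comparison with the Bogoliubov theory}
\label{bogoliubov}

In the thermal Bogoliubov state the two contractions at the shifted time $t-i\beta/2$ are
\begin{align}
\langle\hat b_j(t-\tfrac{i\beta}2)\,\hat b_j^\dagger\rangle&=(n_j+1)e^{-x_j/2}e^{-iE_jt}=c_je^{-iE_jt},\nonumber\\
\langle\hat b_j^\dagger(t-\tfrac{i\beta}2)\,\hat b_j\rangle&=n_je^{x_j/2}e^{iE_jt}=c_je^{iE_jt}.
\end{align}
They coincide with the contractions of the free classical field at time $t$. For Wick polynomials $X$ and $Y$ of any degree, both correlation functions are the same sum over pairings between $X$ and $Y$. Hence $dC^{cl}=e^{-\beta\nu/2}dC^q$, and (\ref{fdt}) gives the exact identity
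\begin{equation}
d\sigma^{cl}_{YX}(\nu)=W(\beta\nu)\,d\sigma_{YX}(\nu).
\label{identity}
\end{equation}
The factor depends only on the {\it transferred} energy $\nu$, however high the modes that take part. It is the Fourier transform of the probability density $(\pi/2\beta)\,{\rm sech}^2(\pi t/\beta)$. The free classical field thus behaves as the quantum gas observed with a time resolution $\beta/\sqrt{12}$.

Frequency shifts also involve virtual transitions with large $\nu$, for which $W$ is not close to one. Put $S=\int d\sigma$ and $\tilde\Pi=\Pi^{cl}+\Delta$. From (\ref{kubo}), (\ref{Delta}) and (\ref{identity}),
\begin{equation}
\Pi^q=S+z\!\int\!\frac{d\sigma}{\nu-z},\qquad\tilde\Pi=S+z\!\int\!\frac{W(\beta\nu)\,d\sigma}{\nu-z}\,.
\end{equation}
Therefore
\begin{align}
\tilde\Pi(z)-S&=W(\beta z)\,[\Pi^q(z)-S]-R(z),\label{main}\\
R(z)&=z\int\frac{W(\beta z)-W(\beta\nu)}{\nu-z}\,d\sigma(\nu).\nonumber
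\end{align}
The remainder $R$ is analytic across the real axis and Hermitian on it. It contains no resonance and no absorption.

To bound $R$ we use Euler's product
\begin{equation}
W(x)=\prod_{k\ge1}\Big(1+\frac{x^2}{4\pi^2k^2}\Big)^{-1}={\mathbb E}\,e^{-\tau x^2},
\end{equation}
valid for ${\rm Re}\,x^2\ge0$. Here $\tau$ is a sum of independent exponential variables with means $1/4\pi^2k^2$, so that ${\mathbb E}\tau=1/24$. In particular $|1-W(x)|\le|x|^2/24$. For ${\rm Re}\,a\ge0$ and $q\ge0$,
\begin{equation}
\Big|\frac{e^{-\tau a}-e^{-\tau q}}{q-a}\Big|=\tau\Big|\int_0^1e^{-\tau[sa+(1-s)q]}ds\Big|\le\frac{1-e^{-\tau q}}{q}\,.
\end{equation}
Take $a=\beta^2z^2$ and $q=\beta^2\nu^2$, and average over $\tau$. For $|{\rm Im}\,z|\le|{\rm Re}\,z|$ this yields
\begin{equation}
\Big|\frac{W(\beta z)-W(\beta\nu)}{\nu^2-z^2}\Big|\le\frac{1-W(\beta\nu)}{\nu^2}\le\frac1{\max(\nu^2,\nu_T^2)},
\end{equation}
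where $\nu_T=\sqrt{24}\,T$. The Cauchy-Schwarz inequality for $\sigma$ now gives
\begin{equation}
|R_{YX}|\le\sqrt{r_Yr_X},\quad r_X=|z|\!\int\!\frac{(|\nu|+|z|)\,d\sigma_{XX}}{\max(\nu^2,\nu_T^2)}\,.
\label{bound}
\end{equation}
With $\theta=|z|/\nu_T$ it follows that
\begin{equation}
r_X\le\theta(1+\theta)\,\bar S_X,\quad\bar S_X=\int\!\min\Big(1,\frac{\nu_T}{|\nu|}\Big)d\sigma_{XX}.
\label{bound2}
\end{equation}
The quantity $\bar S_X$ is the static susceptibility of $X$ with its high-frequency part suppressed. If the spectrum of $X$ lies within $|\nu|\le\Omega$, Eq.~(\ref{bound}) gives the smaller error $r_X\le\beta^2|z|(\Omega+|z|)S_{XX}/24$.

These bounds hold in every trap and remain valid on resonance. They are also suited to short-range forces. For a contact interaction the density of pair states gives the familiar tail $d\sigma_{BB}\propto\nu^{-1/2}d\nu$. The resulting divergence of $S_{BB}$ is common to both theories and is the one absorbed in the scattering length. The integrals for $\Pi^q-S$ and $\bar S_B$ converge with such a tail.

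\section{Results for the driven gas}
\label{driven}

We now compute the linear response of the interacting gas, order by order in $\varepsilon$. One derivation covers both theories, since the commutator of $\xi$ with a polynomial and its Poisson bracket are both derivatives.

Let $G(z)$ be the free response matrix of the $\xi^a$. For the amplitude $b_j$ it equals $1/(E_j-z)$ in the quantum theory and $W_j/(E_j-z)$ in the classical one. Denote by $[Y]$ the part of $\langle Y\rangle$ linear in $f$. The equation of motion gives, without approximation,
\begin{equation}
[\xi]=G\,\big(f\langle\partial A\rangle-[\partial V]\big).
\label{mean}
\end{equation}
We identify $A_1$, $A_1'$ and $V_2$ with their coefficient vectors and Hessian matrix. The leading solution of (\ref{mean}) is $\xi_0=\varepsilon^{-1}GA_1f$.

Substitute $\xi=\xi_0+\eta$, which is a time-dependent translation in either theory. This removes the force $\varepsilon^{-1}A_1f$. To first order in $f$, the field $\eta$ feels only the perturbation
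\begin{equation}
-fA_2+\varepsilon\,\xi_0^aB_a+O(\varepsilon f).
\label{pert}
\end{equation}
It is of order $\varepsilon^0$, so its leading effect is given by the free response functions $\Pi$.

Any observable transforms as $Y(\xi)=Y(\eta)+\xi_0\cdot\partial Y(\eta)$ to this order in $f$. If $Y$ is a quadratic Wick polynomial, then $\langle\partial Y\rangle=O(\varepsilon^2)$, because $\langle\xi\rangle=O(\varepsilon^2)$. Hence
\begin{equation}
[Y]=\Pi_{YA_2}f-\varepsilon\,\Pi_{YB_a}\xi_0^a+O(\varepsilon f).
\label{quad}
\end{equation}
If $Y$ is a cubic Wick polynomial, then $\langle\partial Y\rangle=O(\varepsilon)$ and $[Y]=O(f)$. The terms $V_4$ and $A_3$ therefore do not contribute at the order kept.

Insert (\ref{quad}) with $Y=B_a$ into (\ref{mean}), and with $Y=A_2$ into the signal. Up to $O(\varepsilon^2f)$ in $[\xi]$ and $O(\varepsilon f)$ in $[A]$, we obtain
\begin{equation}
(G^{-1}+\Sigma)\,[\xi]=Ff,\qquad[A]=F'\!\cdot[\xi]+\Pi_{A_2A_2}f,
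\label{dyson}
\end{equation}
where
\begin{align}
\Sigma(z)&=\varepsilon^2\big(V_2-\Pi_{BB}(z)\big),\nonumber\\
F(z)&=\varepsilon^{-1}A_1+\varepsilon\big(A_1'-\Pi_{BA_2}(z)\big),
\label{SigmaF}
\end{align}
and $F'$ is $F$ with $\Pi_{A_2B}$ in place of $\Pi_{BA_2}$.

In the quantum case this is the second-order theory. The self-energy $\Sigma$ contains the Landau and Beliaev processes. The term $\Pi_{BA_2}$ is the drive of the condensate by the directly excited cloud \cite{Morgan}, and $\Pi_{A_2A_2}$ is the response of the cloud itself.

In the classical case the replacements (\ref{match}) and the term $f\Delta_{A_2A_2}$ add $\Delta$ to each $\Pi^{cl}$. We thus reach the main result. {\it To this order the classical field obeys the quantum equations (\ref{dyson}) and (\ref{SigmaF}), with $G$ multiplied by $W_j$ on mode $j$ and each $\Pi^q$ replaced by $\tilde\Pi$.} By (\ref{main}) and (\ref{bound2}), for each of the pairs $BB$, $BA_2$, $A_2B$ and $A_2A_2$,
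\begin{equation}
|\tilde\Pi_{YX}-\Pi^q_{YX}|\le\theta^2\,|\Pi^q_{YX}-S_{YX}|+\theta(1+\theta)\sqrt{\bar S_Y\bar S_X}
\label{final}
\end{equation}
whenever $|{\rm Im}\,z|\le|{\rm Re}\,z|$. The two functions have their poles at the same frequencies, with residues in the ratio $W(\beta\nu)$.

\section{Results for the $m=0$ and $m=2$ modes}
\label{modes}

Let $p$ be either quadrupole mode of the condensate. Keeping its resonant component in (\ref{dyson}), we have
\begin{equation}
[b_p]=\frac{W_p\,F_p(z)\,f(z)}{E_p+W_p\Sigma_{pp}(z)-z}\,.
\label{line}
\end{equation}
The quantum expression is the same with $W_p=1$ and the quantum $F_p$ and $\Sigma_{pp}$. The golden-rule damping rate acquires one factor $W_p$ from the denominator and one from (\ref{identity}). Hence
\begin{equation}
\gamma_p^{cl}=W_p^2\,\gamma_p^q,\qquad0\le1-W_p^2\le x_p^2/12 ,
\label{gamma}
\end{equation}
for Landau and Beliaev processes separately. For a discrete spectrum the statement is that a line of the self-energy at $\nu$ has its weight multiplied by $W_pW(\beta\nu)$.

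The upward shift of the $m=0$ mode is attributed in \cite{MorganPRL} to the resonance of $F_p(z)$ near $2\omega_\perp$. The classical field has this resonance at the same position and with the weight $W(2\beta\omega_\perp)$ relative to the quantum one. The same holds for the weaker coupling in the $m=2$ channel and for the oscillation of the cloud in both channels.

Table \ref{tab} evaluates the bounds for $\omega_\perp=2\pi\times129\,$Hz at three temperatures used in \cite{Karpiuk}, including the lowest and the highest. For the ideal cloud of Sec.~\ref{cutoff} the quadrupole transitions have $\nu=0,\pm2\omega_\perp$. Its oscillator strength is then exactly $W(2\beta\omega_\perp){\cal F}$, which exceeds $0.999\,{\cal F}$ at all three temperatures. Any energy cutoff gives at most $0.25\,{\cal F}$.

\begin{table}[htb]
\begin{tabular}{|c|c|c|c|}
\hline
$T$[nK] & $x=2\omega_\perp/T$ & $x^2/12$ & $\theta(1+\theta)$\\
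\hline\hline
92.8 & 0.133 & $1.5\times10^{-3}$ & 0.028\\
153.9 & 0.080 & $5.4\times10^{-4}$ & 0.017\\
240.9 & 0.051 & $2.3\times10^{-4}$ & 0.011\\
\hline
\end{tabular}
\caption{Analytical bounds for frequencies up to $2\omega_\perp$. The third column bounds the relative error of the damping rates, Eq.~(\ref{gamma}). The fourth bounds the nonresonant error in units of $\sqrt{\bar S_Y\bar S_X}$, Eq.~(\ref{final}).}
\label{tab}
\end{table}

The residual factor $W^2$ cannot be removed by a different choice of couplings. Consider any classical Hamiltonian in Gibbs equilibrium at temperature $T$ with one canonical oscillator per mode and the correct frequencies. Take a resonant triple, $E_3=E_1+E_2$, and let its cubic coupling be $\kappa$ times the quantum one.

The quantum rates of the three modes are proportional to $n_2-n_3$, $n_1-n_3$ and $1+n_1+n_2$. The classical rates are proportional to $|\kappa|^2$ times $x_2^{-1}-x_3^{-1}$, $x_1^{-1}-x_3^{-1}$ and $x_1^{-1}+x_2^{-1}$. Using $n_2-n_3=2\sinh(x_1/2)c_2c_3$ and $1+n_1+n_2=2\sinh(x_3/2)c_1c_2$, we find
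\begin{equation}
\frac{\gamma_j^{cl}}{\gamma_j^q}=\frac{|\kappa|^2}{W_1W_2W_3}\,W_j^2,\qquad j=1,2,3 .
\end{equation}
Since $W$ is strictly decreasing, no $\kappa$ makes all three rates exact. Suppose further that the ratio is to depend only on the energy of the damped mode and to tend to one at low energy. The prefactor is then a function of $x_1$ alone and also of $x_2$ alone, so it is constant and equal to one. This forces $|\kappa|^2=W_1W_2W_3$, which is Eq.~(\ref{eom}) in the canonical amplitudes $b_j/\sqrt{W_j}$.

\section{Conclusions}
\label{concl}

A Rayleigh-Jeans cloud with a cutoff misses at least one third of the $f$-sum rule, and with an energy cutoff in a harmonic trap it misses at least three quarters for the quadrupole modes. This is in line with the weak thermal drive seen in \cite{Bezett,Karpiuk}, although we have not shown that it accounts for the size of their discrepancies.

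The field constructed here removes the deficit. It is closed and Hamiltonian, needs no cutoff, and has an exactly stationary state at prescribed $N$ and $T$. At second order it reproduces the density, the self-energy and the thermal drive of the quantum gas, with errors that are bounded explicitly and are small when $\hbar\omega\ll k_BT$. Unlike the method of \cite{DP}, it has no reservoir coupling to adjust.

The existence of the flow and the invariance of the Gibbs state are nonperturbative. The comparison with the interacting quantum gas concerns the coefficients of the expansion in $1/N_0$, and we do not estimate the higher orders. The Hamiltonian depends on $T$ and on a reference condensate, so it is meant for motion near equilibrium below $T_c$. Modes with $E_j\gtrsim T$ relax too slowly by the factor $W_j^2$, which excludes the hydrodynamic regime of the cloud. We have not integrated Eq.~(\ref{eom}) numerically, and a direct comparison with the JILA data remains to be made.

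\end{document}
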